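\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

\begin{document}

\title[Densities of Cantor measure: a short proof]{A short proof of the density formulas and critical values for homogeneous Cantor measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the natural measure on the Cantor set with $N\ge2$ equally spaced branches of ratio $\rho\in(0,1/N^2]$. Kong, Li and Yao computed the lower and upper densities of $\mu$ at every point of this set, and found the two Thue-Morse type thresholds at which the associated super- and sublevel sets pass from countable to positive-dimensional. We give short, self-contained proofs of both theorems for all these $N$ and $\rho$. The density formulas come from one linear lower bound for the distribution function of $\mu$. Both thresholds come from one property of the Thue-Morse substitution on two letters.
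\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout, $N\ge2$ is an integer and $0<\rho\le1/N^2$. Put
\[
R=\frac{1-\rho}{N-1},\qquad L=\frac R\rho\ge N+1,\qquad s=-\frac{\log N}{\log\rho}\le\frac12 .
\]
The maps $f_i(x)=\rho x+iR$, $0\le i\le N-1$, generate a \emph{homogeneous Cantor set} $E\subset[0,1]$ of dimension $s$. Its points are parametrized by their \emph{codings} through the map
\[
\pi:\set{0,\ldots,N-1}^\N\to E,\qquad \pi(d_1d_2\ldots)=R\sum_{i=1}^\f d_i\rho^{i-1},
\]
which is a bijection, increasing for the lexicographical order $\prec$. The left shift $\si$ acts on $E$ as $T=\pi\si\pi^{-1}$, and the \emph{reflection} $\overline d=N-1-d$ of all digits acts as $x\mapsto1-x$. Let $\mu$ be the image under $\pi$ of the uniform Bernoulli measure, so that $\mu=\frac1N\sum_i\mu\circ f_i^{-1}$. With $B(x,r)=(x-r,x+r)$, the \emph{lower and upper $s$-densities} of $\mu$ are
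\[
\Theta_*^s(\mu,x)=\liminf_{r\to0}\frac{\mu(B(x,r))}{(2r)^s},\qquad
\Theta^{*s}(\mu,x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{(2r)^s}.
\]

For two branches, explicit formulas for these densities were found by Feng, Hua and Wen \cite{FHW}, and extended to larger ratios by Wang, Wu and Xiong \cite{WWX}. The case of general $N$ is due to Kong, Li and Yao \cite{KLY}, whose two main theorems we reprove. For $x=\pi(d_1d_2\ldots)$ write $\hat d_n=\min\set{d_n,N-1-d_n}$ and
\[
\eta_n=\max\set{T^nx,1-T^nx},\qquad
\ga_n=\begin{cases}T^nx&\text{if }d_n=0,\\ \eta_n&\text{if }0<d_n<N-1,\\ 1-T^nx&\text{if }d_n=N-1.\end{cases}
\]

\begin{main}[\cite{KLY}]\label{main:densities}
Let $N\ge2$ and $0<\rho\le1/N^2$.
\begin{enumerate}[{\rm(i)}]
\item Every $x\in E$ satisfies $\Theta_*^s(\mu,x)=2^{-s}(L-\liminf_{n\to\f}\ga_n)^{-s}$.
\item Every $x\in E$ satisfies
\[
\Theta^{*s}(\mu,x)=\max\set{\frac1{(2\liminf_{n\to\f}\eta_n)^s},\ \limsup_{n\to\f}\frac{1+2\hat d_n}{2^s(\hat d_nL+\eta_n)^s}}.
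\]
\item At $\mu$-almost every point the lower density is $(2L)^{-s}$, and the upper density is $1$ for odd $N$ and $(NR)^{-s}$ for even $N$.
\end{enumerate}
\end{main}

The second theorem concerns the size of
\[
E_*(a)=\set{x\in E:\Theta_*^s(\mu,x)\ge a}\quad\text{and}\quad E^*(b)=\set{x\in E:\Theta^{*s}(\mu,x)\le b}.
\]
Below, $\mathbf c^+$ is the word $\mathbf c$ with its last digit raised by one.

\begin{definition}\label{def:sequences}
Starting from $\la_1=\theta_1=N-1$, build $\la=(\la_i)$ and $\theta=(\theta_i)$ by the rules
\[
\la_{2^n+1}\ldots\la_{2^{n+1}}=\overline{\la_1\ldots\la_{2^n}}^{\,+},\qquad
\theta_{2^n+1}\ldots\theta_{2^{n+1}}=\overline{\theta_1\ldots\theta_{2^n}}\qquad(n\ge0).
\]
\end{definition}

\begin{main}[\cite{KLY}]\label{main:critical}
Let $N\ge2$ and $0<\rho\le1/N^2$, and put
\[
a_c=\big(2(L-1+\pi(\la_2\la_3\ldots))\big)^{-s},\qquad b_c=\big(2\pi(\theta)\big)^{-s}.
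\]
\begin{enumerate}
\item[{\rm(A)}] The set $E_*(a)$ has positive Hausdorff dimension for $a<a_c$, is uncountable and of dimension zero for $a=a_c$, and is at most countable for $a>a_c$.
\item[{\rm(B)}] The set $E^*(b)$ is at most countable for $b<b_c$, is uncountable and of dimension zero for $b=b_c$, and has positive Hausdorff dimension for $b>b_c$.
\end{enumerate}
\end{main}

The proof of Theorem \ref{main:densities} in \cite{KLY} rests on two power-law bounds for $\mu([0,t])$, followed by a case analysis in the digit, the centre and the radius. We replace all of this by the linear bound $\mu([0,t])\ge Nt/L$. Used from the two ends of a basic interval, it shows that a ball which cuts that interval can be neither a minimizer nor a maximizer of the density ratio. What remains is to count intervals. The splitting into scales is the one in \cite{FHW,KLY}, and the reduction of density problems to extremal intervals is familiar from Ayer and Strichartz \cite{AS} and Feng \cite{Feng}.

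The two halves of Theorem \ref{main:critical} are proved separately in \cite{KLY}, through lexicographical inequalities for $\la$ and $\theta$ and approximation of each threshold from both sides. We reduce both halves, for all $N$, to one statement about binary sequences (Proposition \ref{prop:TM}). That statement is a form of classical results of Allouche and Cosnard \cite{AC} and Glendinning and Sidorov \cite{GS}. We prove it by desubstitution, a standard technique; see Komornik, Steiner and Zou \cite{KSZ} for its use in this area. For $N=2$, Allaart and Kong \cite{AK2} have already related the densities to such known results. The map $\Phi$ that we use for general $N$ also has precedents. The identity $\la=\Phi(\tau)$ is due to Allouche and Frougny \cite[Theorem 2]{AF}, and $\Phi$ is in essence the inverse of a renormalization map of Allaart and Kong \cite{AK1}. None of these results is assumed: from the literature we use only basic properties of Hausdorff dimension \cite{Falconer}.

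Section \ref{s2} contains the proof of Theorem \ref{main:densities}, and Section \ref{s3} that of Theorem \ref{main:critical}.

\section{Pointwise densities of $\mu$}\label{s2}

The measure $\mu$ has no atoms and is symmetric about $1/2$. We need only one estimate for it.

\begin{lemma}\label{lem:linear}
For $0\le t\le1$ we have $\mu([0,t])=\mu([1-t,1])\ge Nt/L$.
\end{lemma}

\begin{proof}
Let $t'=\pi(c_1c_2\ldots)$ be the least point of $E\cap[t,1]$. Since $N^{-i}\ge N\rho^i$ for $i\ge1$,
\[
\mu([0,t])=\mu([0,t'])=\sum_{i\ge1}c_iN^{-i}\ge N\sum_{i\ge1}c_i\rho^i=\frac{Nt'}L\ge\frac{Nt}L.\qedhere
\]
\end{proof}

Fix $x=\pi(d_1d_2\ldots)$ and $n\ge1$. Magnify the line by $(f_{d_1}\circ\cdots\circ f_{d_n})^{-1}$ and multiply masses by $N^n$. Then $x$ becomes $y=T^nx\in[0,1]$. The basic interval of level $n-1$ around $x$ contains $N$ basic intervals of level $n$, and these become the \emph{cells}
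\[
[jL,jL+1],\qquad -d_n\le j\le N-1-d_n,
\]
each carrying a translate of $\mu$ (see Figure \ref{fig:1}). Let $m(r)$ be the mass that the cells give to $B(y,r)$, and let $\phi_n(r)=m(r)/(2r)^s$. We study this continuous function on
\[
J_n=[\eta_n,r_*],\qquad r_*=\eta_{n-1}/\rho,
\]
that is, from the radius at which the ball first covers $[0,1]$ to the radius at which it first covers all the cells.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \a in {-5,0,5,10} \draw[very thick] (\a,0)--(\a+1,0);
\node[below] at (-5,0){$-L$};
\node[below] at (0,0){$0$};
\node[below] at (1,0){$1$};
\node[below] at (5,0){$L$};
\node[below] at (10,0){$2L$};
\fill (0.75,0) circle (3pt);
\node[above] at (0.75,0){$y$};
\draw[<->] (0.75,0.9)--(5,0.9) node[midway,above]{$\de_1=L-\ga_n$};
\draw[<->] (0.75,-1.1)--(11,-1.1) node[midway,below]{$r_*$};
\end{tikzpicture}
\caption{The cells when $N=4$ and $d_n=1$.}\label{fig:1}
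\end{figure}

Distinct basic intervals of level $n-1$ are at least $(L-1)\rho^{n-1}>\rho^nr_*$ apart. Hence for $r\in J_n$ the ball $B(x,\rho^nr)$ meets only one of them, and $\mu(B(x,\rho^nr))/(2\rho^nr)^s=\phi_n(r)$. The intervals $\rho^nJ_n=[\rho^n\eta_n,\rho^{n-1}\eta_{n-1}]$ tile $(0,\eta_0]$, so
\begin{equation}\label{eq:scales}
\Theta_*^s(\mu,x)=\liminf_{n\to\f}\,\min_{J_n}\phi_n,\qquad
\Theta^{*s}(\mu,x)=\limsup_{n\to\f}\,\max_{J_n}\phi_n .
\end{equation}

The $j$th cell to the right of $[0,1]$ is at distance $jL-y$ from $y$, and the $j$th cell to the left is at distance $jL-(1-y)$. List these $N-1$ distances as $\de_1\le\cdots\le\de_{N-1}$. Then $\de_1=L-\ga_n$ and $r_*=\de_{N-1}+1$. The ball takes in the cell at distance $\de_i$ while $r$ crosses the \emph{window} $[\de_i,\de_i+1]\subset J_n$.

\begin{lemma}\label{lem:window}
Let $r<r'$ be points of $J_n$. Then $\phi_n(r)<\phi_n(r')$ in each of the following cases:
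\begin{enumerate}[{\rm(i)}]
\item $\dfrac{m(r')-m(r)}{r'-r}\ge\dfrac{m(r)}{2r}$;
\smallskip
\item $r$ and $r'$ lie in one window, and at least one of them is an endpoint of it.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), write $r'=(1+t)r$. Then $m(r')/m(r)\ge1+t/2>(1+t)^s$, since $s\le1/2$.

In case (ii), the ball gains a piece of length $r'-r$ at one end of a cell. By Lemma \ref{lem:linear}, the left side of (i) is at least $N/L$. The right side is at most $N/L$, because $m(r)\le N$ and $r\ge L-1\ge L/2$.
\end{proof}

\subsection{Lower density $\Theta_*^s(\mu,x)$}

\begin{proof}[Proof of Theorem \ref{main:densities} (i)]
By \eqref{eq:scales} it is enough to show that $\phi_n$ has minimum $\phi_n(\de_1)=(2(L-\ga_n))^{-s}$ on $J_n$. Let $r$ be a minimizer. By Lemma \ref{lem:window} (ii), $r$ lies in no interval $(\de_i,\de_i+1]$. So there is a least $j$ with $r\le\de_j$, and $m(r)=j$.

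We have $\de_{i+1}\le\de_i+L$ for each $i$: either the cell at distance $\de_{i+1}$ is next to $[0,1]$, and then $\de_{i+1}\le L$, or $\de_{i+1}-L$ is an earlier distance in the list. Therefore
\[
r\le\de_j\le jL-\ga_n\le j^2(L-\ga_n),
\]
where the last step is the inequality $(j-1)(jL-(j+1)\ga_n)\ge0$. As $j^{2s}\le j$, we get $\phi_n(r)=j(2r)^{-s}\ge(2(L-\ga_n))^{-s}$.
\end{proof}

\subsection{Upper density $\Theta^{*s}(\mu,x)$}

\begin{proof}[Proof of Theorem \ref{main:densities} (ii)]
Since
\[
\phi_n(\eta_n)=\frac1{(2\eta_n)^s},\qquad
\phi_n(\hat d_nL+\eta_n)=\frac{1+2\hat d_n}{2^s(\hat d_nL+\eta_n)^s},\qquad
\phi_n(r_*)=\frac1{(2\eta_{n-1})^s},
\]
it is enough by \eqref{eq:scales} to show that a maximizer $r>\eta_n$ of $\phi_n$ on $J_n$ equals $\hat d_nL+\eta_n$ or $r_*$. Outside the windows $m$ is locally constant and $\phi_n$ is strictly decreasing, so $r$ lies in a window. By Lemma \ref{lem:window} (ii), it is the right endpoint of every window containing it. Let one such window belong to the $j$th cell on one side of $[0,1]$, where $j\ge1$. Then $r\ge jL$.

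Suppose $j\le\hat d_n$. Both sides have a $j$th cell, and the two windows overlap and end at $jL+1-\eta_n$ and $jL+\eta_n$. So $r=jL+\eta_n$ and $m(r)=2j+1$, whence $m(r)/(2r)\le2/L$. If $j<\hat d_n$, then $m(r+L)=m(r)+2$, and Lemma \ref{lem:window} (i) contradicts maximality. Thus $j=\hat d_n$.

Suppose $j>\hat d_n$. Then $m(r)=1+\hat d_n+j\le2j$, whence $m(r)/(2r)\le1/L$. If $r<r_*$, then $m(r+L)=m(r)+1$, and we reach the same contradiction. Thus $r=r_*$.
\end{proof}

\subsection{Typical values of the densities}

\begin{proof}[Proof of Theorem \ref{main:densities} (iii)]
Almost every coding contains every word infinitely often. For such a coding $\liminf\ga_n=0$, which gives the lower density, and $\liminf\eta_n=c$, where $c=\min(E\cap[1/2,1])$. Here $c=1/2$ for odd $N$ and $c=NR/2$ for even $N$. Since $\eta_n\ge c$ for all $n$, part (ii) gives the upper density $(2c)^{-s}$ once we know that
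\[
(1+2k)^p\le1+kL/c\qquad\text{for all integers }0\le k\le(N-1)/2,
\]
where $p=1/s\ge2$. This holds at $k=0$, so by convexity only the largest $k$ needs checking. Note that $N^p=1/\rho$.

For odd $N$ it reads $N^p\le1+(N-1)L$, which is an equality. For even $N$ it reads $(N-1)^p\le1+(N-2)N^{p-1}$. After division by $N^p$ this is
\[
t^p-(1-t)^p\le2t-1\qquad\text{at }t=1-1/N.
\]
The left side is convex on $[1/2,1]$ and agrees with the right side at both endpoints, so the inequality holds.
\end{proof}

\section{Critical values for the densities}\label{s3}

Call a sequence \emph{aperiodic} if it is not eventually periodic. All but countably many sequences are aperiodic. A \emph{tail} of $u$ is any $\si^nu$. By Theorem \ref{main:densities}, neither density changes when a coding is replaced by one of its tails.

Give sequences the metric $\rho^i$, where $i$ is the first place at which they differ. Then $\pi$ is bi-Lipschitz. The $\limsup$ of a family of sequences is its lexicographically largest accumulation point; it commutes with continuous increasing maps.

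Let $\Omega=\set{0,1}^\N$. The \emph{flip} $\tilde u$ of $u\in\Omega$ is obtained by exchanging $0$ and $1$. Let $[u]$ be whichever of $u,\tilde u$ begins with $0$, and put
\[
\ell(u)=\limsup_{n\to\f}\,[\si^nu].
\]
This depends only on a tail of $u$, and it begins with $01$ when $u$ is aperiodic.

The substitution $h:0\mapsto01,\ 1\mapsto10$ acts on $\Omega$ as a continuous, strictly increasing map that commutes with the flip, and $h(u)$ is aperiodic exactly when $u$ is. It fixes the Thue-Morse sequence $\tau=\tau_1\tau_2\ldots=01101001\ldots$, whose prefix of length $2^k$ is $h^k(0)$. The set $h^k(\Omega)$ consists of all concatenations of two words of length $2^k$, so
\begin{equation}\label{eq:dim}
\dim_Hh^k(\Omega)=\frac{\log2}{2^k\log(1/\rho)}.
\end{equation}

\begin{lemma}\label{lem:desub}
Let $u\in\Omega$ be aperiodic.
\begin{enumerate}[{\rm(i)}]
\item $\ell(h(u))=h(\ell(u))$.
\item If $\ell(u)\lle\tau$, then $u$ has a tail $h(v)$ with $v$ aperiodic and $\ell(v)\lle\tau$.
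\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sequences $[\si^{2n}h(u)]=h([\si^nu])$ have $\limsup$ equal to $h(\ell(u))$, which begins with $011$. The sequences $[\si^{2n+1}h(u)]$ are smaller: their second and third letters differ, so they begin with $001$ or $010$.

(ii) Each of the words
\[
0111,\qquad011011,\qquad0110101
\]
exceeds the prefix of $\tau$ of the same length. So some tail of $u$ avoids these words and their flips. Being aperiodic, this tail contains $011$ or $100$, and hence $0110$ or $1001$. Starting from that place, cut $u$ into pairs of letters. Suppose some pair is $00$ or $11$; by symmetry, let the first such pair be $11$. Going back to the last pair $01$ before it, we read $01(10)^j11$ with $j\ge0$. This begins with one of the three avoided words, a contradiction. So $u$ has a tail $h(v)$, and $v$ is aperiodic. By (i), $h(\ell(v))=\ell(u)\lle\tau=h(\tau)$, so $\ell(v)\lle\tau$.
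\end{proof}

\begin{proposition}\label{prop:TM}
Let $u\in\Omega$ be aperiodic.
\begin{enumerate}[{\rm(i)}]
\item If $u$ has a tail in $h^k(\Omega)$, then $\ell(u)$ and $\tau$ have the same first $2^k$ letters.
\item $\ell(u)\lge\tau$, with equality if and only if $u$ has a tail in $h^k(\Omega)$ for every $k$.
\end{enumerate}
Moreover, equality in {\rm(ii)} holds for uncountably many aperiodic $u$.
\end{proposition}

\begin{proof}
If $u$ has the tail $h^k(v)$, then $\ell(u)=h^k(\ell(v))$ begins with $h^k(0)$. This is (i). If $\ell(u)\lle\tau$, then repeated use of Lemma \ref{lem:desub} (ii) gives a tail in every $h^k(\Omega)$. In turn, such tails force $\ell(u)=\tau$ by (i). This is (ii). Finally, the sequences $v_1\,h(v_2)\,h^2(v_3)\cdots$, $v\in\Omega$, are distinct, and each has a tail in every $h^k(\Omega)$.
\end{proof}

\subsection{Critical value of $E_*(a)$}

Define $\Phi:\Omega\to\set{0,\ldots,N-1}^\N$ by
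\[
\Phi(u)_i=u_{i+1}+(N-2)(1-u_i).
\]
Thus the pairs $10,11,00,01$ are read as the digits $0,1,N-2,N-1$. The map $\Phi$ commutes with $\si$ and turns the flip into the reflection. If $u\prec v$ first differ at place $i+1\ge2$, then $\Phi(u)\prec\Phi(v)$ first differ at place $i$. So $\pi\Phi$ is strictly increasing and bi-Lipschitz on each of the two sets $\set{u_1=0}$ and $\set{u_1=1}$. In particular, it preserves Hausdorff dimension and uncountability.

For $n\ge0$, the word $\tau_{2^n+1}\ldots\tau_{2^{n+1}+1}$ is the flip of $\tau_1\ldots\tau_{2^n+1}$ with the last letter raised from $0$ to $1$. Also $\Phi(\tau)_1=N-1$. Comparison with Definition \ref{def:sequences} gives $\Phi(\tau)=\la$. Hence the function
\[
F(v)=\big(2(L-1+\pi\Phi(\si v))\big)^{-s},
\]
on sequences $v$ beginning with $01$, is continuous and strictly decreasing, and $F(\tau)=a_c$.

\begin{lemma}\label{lem:Phi}\mbox{}
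\begin{enumerate}[{\rm(i)}]
\item If $u\in\Omega$ is aperiodic and $x=\pi\Phi(u)$, then $\Theta_*^s(\mu,x)=F(\ell(u))$.
\item The coding of every $x\in E_*(a_c)$ has a tail in $\Phi(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w_n$ be whichever of $\si^nu$ and its flip begins with $1$. We claim that $1-\ga_n=\pi\Phi(w_n)$. Replacing $x$ by $1-x$ does not change $\ga_n$, so we may assume $u_{n+1}=1$. Then $\pi\Phi(w_n)=T^nx$ and $d_n\in\set{1,N-1}$. If $d_n=N-1$, the claim is the definition of $\ga_n$. Otherwise $N\ge3$ and $d_n=1$, and the claim follows from $T^nx\le\pi\Phi(1^\f)=1/(N-1)\le1/2$.

If $u_n=u_{n+1}$, then $w_n\lle1w_n=w_{n-1}$, and $[\si^{n-1}u]$ begins with $00$. So both $\limsup w_n$ and $\ell(u)$ may be computed along the infinitely many $n$ with $u_n\ne u_{n+1}$. For these $n$ we have $[\si^{n-1}u]=0w_n$. Hence $\limsup w_n=\si\ell(u)$, and Theorem \ref{main:densities} (i) gives the formula.

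(ii) For $N=2$ the map $\Phi=\si$ is onto, so let $N\ge3$. By Theorem \ref{main:densities} (i), $\limsup(1-\ga_n)\le\pi(\la_2\la_3\ldots)$. Since $\la_2\la_3=10$, for all large $n$ we have
\begin{equation}\label{eq:small}
1-\ga_n<\pi(110^\f)=\frac{1-\rho^2}{N-1}<\frac12,
\end{equation}
and in particular $1-\ga_n=\min\set{T^nx,1-T^nx}$. Put $u_{n+1}=1$ if $T^nx<1/2$, and $u_{n+1}=0$ otherwise. We show that $d_{n+1}=\Phi(u)_{n+1}$ for large $n$. By symmetry we may assume $u_{n+1}=1$, so that we must show $d_{n+1}=u_{n+2}$. Now \eqref{eq:small} says that $T^nx<\pi(110^\f)$, so either $d_{n+1}=0$ or $d_{n+1}d_{n+2}=10$. In the first case $T^{n+1}x=\ga_{n+1}>1/2$, so $u_{n+2}=0$. In the second case $T^{n+1}x\le\rho<1/2$, so $u_{n+2}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:critical} (A)]
Let $x\in E_*(a_c)$ have an aperiodic coding. By Lemma \ref{lem:Phi} this coding has a tail $\Phi(u)$, with $u$ necessarily aperiodic, and by Proposition \ref{prop:TM} (ii),
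\[
a_c\le\Theta_*^s(\mu,x)=F(\ell(u))\le F(\tau)=a_c.
\]
So for $a>a_c$ the set $E_*(a)$ contains only points with eventually periodic codings, and is at most countable. We also see that $\ell(u)=\tau$. Hence, for each $k$, the set $E_*(a_c)$ is covered by a countable set and countably many similar copies of $\pi\Phi(h^k(\Omega))$. By \eqref{eq:dim} it has dimension zero.

Conversely, $E_*(a_c)$ contains $\pi\Phi(u)$ for each of the uncountably many aperiodic $u$ with $\ell(u)=\tau$. If $a<a_c$, then Proposition \ref{prop:TM} (i) and the continuity of $F$ give a $k$ such that $\pi\Phi(u)\in E_*(a)$ for all aperiodic $u\in h^k(\Omega)$. So $\dim_HE_*(a)>0$ by \eqref{eq:dim}.
\end{proof}

\subsection{Critical value of $E^*(b)$}

Let $\Psi(u)_i=(N-1)u_i$. Then $\pi\Psi$ is strictly increasing and bi-Lipschitz on $\Omega$, and $\theta=\Psi(\tilde\tau)$. The function
\[
G(v)=\big(2(1-\pi\Psi(v))\big)^{-s},
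\]
on sequences $v$ beginning with $01$, is continuous and strictly increasing, and $G(\tau)=b_c$.

\begin{lemma}\label{lem:Psi}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item If $u\in\Omega$ is aperiodic and $x=\pi\Psi(u)$, then $\Theta^{*s}(\mu,x)=G(\ell(u))$.
\item The coding of every $x\in E^*(b_c)$ has a tail in $\Psi(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow from Theorem \ref{main:densities} (ii). In (i) we have $\hat d_n=0$ and $\eta_n=1-\pi\Psi([\si^nu])$ for all $n$. In (ii) we have $\liminf\eta_n\ge\pi(\theta)>1-\rho$. So for large $n$ the point $T^nx$ lies in $[0,\rho]\cup[1-\rho,1]$, which means that $d_{n+1}\in\set{0,N-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:critical} (B)]
If $x\in E^*(b_c)$ has an aperiodic coding, then this coding has a tail $\Psi(u)$ with $u$ aperiodic, and
\[
b_c\ge\Theta^{*s}(\mu,x)=G(\ell(u))\ge G(\tau)=b_c.
\]
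As in part (A), it follows that $E^*(b)$ is at most countable for $b<b_c$, and that $\dim_HE^*(b_c)=0$. The aperiodic $u$ with $\ell(u)=\tau$ give uncountably many points $\pi\Psi(u)$ of $E^*(b_c)$. For $b>b_c$ and $k$ large, the continuity of $G$ puts $\pi\Psi(u)$ in $E^*(b)$ for all aperiodic $u\in h^k(\Omega)$. So $\dim_HE^*(b)>0$ by \eqref{eq:dim}.
\end{proof}

\end{document}
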